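# A short proof of the Clarkson–McLeod connection theorem for the fourth Painlevé equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the asymptotics and connection formulas for the Clarkson–McLeod solutions of Painlevé IV, in all three regimes and with the full error terms. No Riemann–Hilbert problem is solved, and the only model equation is Weber's. The oscillatory and singular connection formulas come from a single limit of two Wronskians. The separatrix is identified by Koebe's theorem.

## 1. Introduction

Consider
$$q''=\frac{q'^2}{2q}+\frac32q^3+4xq^2+2(x^2-2\alpha)q. \tag{1}$$
Throughout, $\alpha$ is real, $\nu=\alpha+\frac12$ is not a positive integer, and $\kappa\neq0$ is real. Put
$$\kappa^*=\frac1{\sqrt\pi\,\Gamma(\nu)},\qquad \rho=1-\frac{2\pi^{3/2}e^{-\pi i\alpha}}{\Gamma(1-\nu)}\,\kappa .$$
The reflection formula gives
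$$|\rho|^2-1=\frac{4\pi^3}{\Gamma(1-\nu)^2}\,\kappa(\kappa-\kappa^*),\qquad\text{and}\qquad \rho=e^{-2\pi i\nu}\ \text{ if }\kappa=\kappa^*. \tag{2}$$

**Theorem.** *Equation (1) has a unique real solution with*
$$q=\kappa\,2^{\alpha-\frac12}x^{2\alpha-1}e^{-x^2}\bigl(1+O(x^{-2})\bigr),\qquad x\to+\infty. \tag{3}$$
*As $x\to-\infty$ it behaves as follows.*

**(i)** *If $\kappa(\kappa-\kappa^*)<0$, then*
$$q=-\frac{2x}3+\frac{2\sqrt6\,b_1}3\sin\Bigl(\frac{x^2}{\sqrt3}-\frac{b_1^2}{\sqrt3}\log(2\sqrt3x^2)+\psi_1\Bigr)+O(1/x),$$
*where $b_1\ge0$ and*
$$b_1^2=-\frac{\sqrt3}{2\pi}\log(1-|\rho|^2),\qquad \psi_1=-\frac\pi4-\frac{2\pi\alpha}3-\arg\Gamma\Bigl(-\frac{ib_1^2}{\sqrt3}\Bigr)-\arg\rho .$$
*For $\rho=0$ the sine term is absent.*

**(ii)** *If $\kappa=\kappa^*$, then $q=-2x+O(1/x)$.*

**(iii)** *If $\kappa(\kappa-\kappa^*)>0$, then*
$$q=-\frac{2x}3+\frac{2x}{2\cos\phi+1}+O(1/x),\qquad \phi=\frac{x^2}{\sqrt3}-\frac{b_2}{\sqrt3}\log(2\sqrt3x^2)+\psi_2,$$
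*uniformly where $2\cos\phi+1$ is bounded away from zero. Here*
$$b_2=-\frac{\sqrt3}{2\pi}\log(|\rho|^2-1),\qquad \psi_2=-\frac{2\pi\alpha}3-\arg\Gamma\Bigl(\frac12-\frac{ib_2}{\sqrt3}\Bigr)-\arg\rho .$$

If $\frac12-\alpha$ is a positive integer, then $\kappa^*=0$ and (iii) applies to every $\kappa\neq0$.

### Previous work

This is Theorem 1.1 of Xia, Xu and Zhao [XXZ2]. It completed the proof of a conjecture of Clarkson and McLeod [CM].

Existence and uniqueness go back to [BCHM]. The form of (i) was proved by Abdullayev [A]. Its connection formulas, for $\rho\ne0$, are due to Its and Kapaev [IK], and Wong and Zhang [WZ] gave a second proof. Kapaev [K] described the degenerate families, including $q\sim-2x$, and their monodromy data by Bäcklund transformations, building on [IK]. Part (iii), for $\nu\notin\mathbb Z$, was proved in [XXZ1].

To my knowledge, [XXZ2] is the only proof of the whole theorem. It consists of three nonlinear steepest descent analyses. These use two $g$-functions, a contour with twenty arcs, Airy, Bessel and parabolic cylinder parametrices, and two rational corrections of the outer parametrix. The relation between $\kappa$ and the Stokes data is imported from [IK], and one of the corrections from [XXZ1].

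### What is new

Only the proof is new. Its framework is the classical isomonodromy method [FIKN]: construct solutions at $-\infty$, and recognise ours among them by conserved quantities. Four points make it short.

1. The two conserved quantities we need are Wronskians of solutions that decay along four straight rays issuing from one turning point. No Airy or Bessel analysis arises.
2. A solution of type (iii) has small oscillations along a logarithmic curve in the complex plane. So one computation gives the connection formulas of both (i) and (iii). It needs only accuracy $o(1)$, because the error terms come from the differential equation.
3. Part (ii) needs no connection computation at $-\infty$. A crude bound and Koebe's theorem suffice.
4. We use a Lax pair with nilpotent residue. Then $\rho$ is found by first-order perturbation theory, and half-integer $\alpha$ is not a special case. Nor is $\rho=0$.

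No result of the papers above is used. Besides elementary theory of differential equations, we use four textbook facts:

- solutions of (1) are meromorphic in $\mathbb C$ [GLS];
- canonical solutions exist at an irregular singular point, as stated in (6) [FIKN, Ch. 1];
- the recurrences and asymptotics of the parabolic cylinder function $D_\mu$ [DLMF, §§12.8–12.9];
- Koebe's one-quarter and growth theorems [D, Ch. 2].

We write $\sigma_3=\operatorname{diag}(1,-1)$, $e_1,e_2$ for the standard basis, and $\langle y,\tilde y\rangle=\det(y,\tilde y)$.

## 2. Conserved quantities

Let $q\not\equiv0$ be any complex solution of (1). Put $f_0=q$ and $f_{1,2}=-x-\frac q2\pm\frac{q'}{2q}$. Then (1) is equivalent to its symmetric form (see [NY]), with indices modulo 3:
$$f_j'=f_j(f_{j+1}-f_{j-1})+\alpha_j,\qquad f_0+f_1+f_2=-2x,\qquad(\alpha_0,\alpha_1,\alpha_2)=(0,-2\nu,2\nu-2). \tag{4}$$

We use the Jimbo–Miwa Lax pair [JM] in the following form. With $\lambda=z-x$, let
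$$A=z\sigma_3+U+\frac R\lambda,\qquad B=\frac q2\sigma_3-\frac R\lambda,$$
$$U=\begin{pmatrix}0&1\\-qf_1-2\nu&0\end{pmatrix},\qquad R=\frac q2\begin{pmatrix}f_1&-1\\f_1^2&-f_1\end{pmatrix}.$$
The compatibility condition $A_x-B_z+[A,B]=0$ reads $U'=[\sigma_3,R+\frac q2U]$ and $R'=[(x+\frac q2)\sigma_3+U,R]$. Both follow from (4). Also $R^2=0$ and
$$-\det A=z^2-2\nu+\frac{2\nu f_0-f_0f_1f_2}{2\lambda}. \tag{5}$$

Let $\theta=z^2/2-\nu\log\lambda$. On the Riemann surface of $\log\lambda$, the system $y_z=Ay$ has unique solutions $y_j$, $j\in\mathbb Z$, such that
$$y_j=e^{\theta}\bigl(e_1+O(1/\lambda)\bigr)\quad(j\text{ odd}),\qquad y_j=e^{-\theta}\bigl(e_2+O(1/\lambda)\bigr)\quad(j\text{ even}) \tag{6}$$
as $\lambda\to\infty$ in closed subsectors of $|\arg\lambda-j\pi/2|<3\pi/4$. They are holomorphic in the coefficients, and (6) is locally uniform in them. On any ray in $|\arg\lambda-j\pi/2|<\pi/4$, the decaying solutions are the multiples of $y_j$.

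For odd $j$ we have $\langle y_j,y_{j\pm1}\rangle=1$. Hence there are Stokes multipliers $s_j$ with
$$y_{j+1}=y_{j-1}+s_jy_j .$$
The monodromy operator $(Ty)(\lambda)=y(e^{-2\pi i}\lambda)$ satisfies $Ty_j=e^{\pm2\pi i\nu}y_{j+4}$, with the upper sign for odd $j$. Define
$$\rho_\pm=e^{\mp2\pi i\nu}\langle y_{\mp1},y_{\pm2}\rangle=e^{\mp2\pi i\nu}(1+s_0s_{\pm1}). \tag{7}$$
Thus $\rho_+=\langle y_{-1},Ty_{-2}\rangle$. For real $q$, complex conjugation exchanges $y_j$ and $y_{-j}$, so $\rho_-=\overline{\rho_+}$.

By compatibility, $\partial_xy_j-By_j$ solves $y_z=Ay$. Comparing it with (6) gives, again with the upper sign for odd $j$,
$$\partial_xy_j=(B\mp q/2)\,y_j,\qquad\text{and hence}\qquad s_j'=\pm q\,s_j. \tag{8}$$
So $\rho_+$, $\rho_-$ and $s_1s_2$ are locally constant in $x$. They are constant, because the complement of the poles of the $f_j$ in $\mathbb C$ is connected.

Let $\Delta=\langle y_2,y_{-2}\rangle=s_1+s_{-1}+s_{-1}s_0s_1$. Since $R$ is nilpotent,
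$$2=\operatorname{tr}T=\langle y_{-1},Ty_{-2}\rangle+\langle Ty_{-1},y_{-2}\rangle .$$
Inserting $Ty_{-1}=e^{2\pi i\nu}(y_1+s_2y_2)$ gives the first identity below. The second follows from (7):
$$e^{2\pi i\nu}s_2\Delta=2-\rho_+-\rho_-,\qquad s_0\Delta=\rho_+\rho_--1. \tag{9}$$

**Lemma 1.** *(a) A solution with $\rho_+\rho_-\ne1$ is determined by $(\rho_+,\rho_-)$.*

*(b) If $\nu\notin\mathbb Z$, a solution with $s_0=0$ is determined by $s_1s_2$.*

*Proof.* Let $q,\tilde q$ have the same data, and fix $x$. In case (a), (7) and (9) show that $s_0\neq0$, and they determine $s_0s_{\pm1}$ and $s_2/s_0$. In case (b), (9) reads $e^{2\pi i\nu}s_2(s_1+s_{-1})=2-2\cos2\pi\nu\ne0$, so $s_2\ne0$ and $s_2s_{\pm1}$ are determined. In both cases there is $d\ne0$ with $\tilde s_j=d^{(-1)^j}s_j$ for $-1\le j\le2$.

Hence a single matrix $H(\lambda)$ maps $y_j$ to $\tilde y_j$ for odd $j$, and to $d\tilde y_j$ for even $j$, for all $-2\le j\le3$. The formulas for $Ty_{-2}$ and $Ty_{-1}$ show that $H$ is single-valued. It tends to $\operatorname{diag}(1,d)$ at infinity by (6). It is $O(\log^2|\lambda|)$ at $0$, because the residues are nilpotent. So $H=\operatorname{diag}(1,d)$ by Liouville's theorem.

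The $(1,2)$ entry of $\tilde A=HAH^{-1}$ is $1-\tilde q/(2\lambda)=d^{-1}(1-q/(2\lambda))$. Thus $\tilde q=q$. ∎

## 3. Two linear tools

**Weber's system** is
$$\frac{dw}{dZ}=\begin{pmatrix}Z&d_1\\d_2&-Z\end{pmatrix}w,\qquad d_1d_2=-2\beta. \tag{10}$$
Define its solutions $w_j$ and multipliers $s_j^W$ as above, with $Z^2/2-\beta\log Z$ in place of $\theta$. Then
$$s^W_{\pm1}=\pm\frac{\sqrt\pi\,2^{-\beta}e^{\pm\pi i\beta}d_1}{\Gamma(1-\beta)},\qquad s_0^W=-\frac{i\sqrt\pi\,2^\beta d_2}{\Gamma(1+\beta)}. \tag{11}$$
Indeed, $w_0=2^{-\beta/2}\bigl(-2^{-1/2}d_1D_{\beta-1}(\sqrt2Z),\,D_\beta(\sqrt2Z)\bigr)^{\mathsf T}$. The first formula then follows from
$$D_\mu(\zeta)\sim\zeta^\mu e^{-\zeta^2/4}-\frac{\sqrt{2\pi}\,e^{\pm\pi i\mu}}{\Gamma(-\mu)}\zeta^{-\mu-1}e^{\zeta^2/4},\qquad \frac\pi4<\pm\arg\zeta<\frac{5\pi}4 .$$
The monodromy is trivial, so $1+s_0^Ws_1^W=e^{2\pi i\beta}$. This gives the second formula for generic $d_1,d_2$, and then for all $d_1,d_2$ by continuity.

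The second tool is Levinson's theorem with uniform constants.

**Lemma 2.** *On the ray $\arg\zeta=\vartheta$, $|\zeta|\ge1$, let $\mathcal A=\zeta k\sigma_3+N$ be traceless, where $k(\zeta)$ is scalar. Suppose that, for some function $\Phi$,*
$$k,N=O(1),\qquad k',N'=O(1/\zeta),\qquad \Phi'=\zeta k+O(1),\qquad \Phi'^2=-\det\mathcal A+O(1/\zeta).$$
*If $\operatorname{Re}(e^{2i\vartheta}k)\le-c<0$, then $y'=\mathcal Ay$ has a solution $e^{\Phi}(e_1+O(1/\zeta))$ for $|\zeta|\ge r_0$. If $\operatorname{Re}(e^{2i\vartheta}k)\ge c>0$, it has a solution $e^{-\Phi}(e_2+O(1/\zeta))$. The number $r_0$ and the implied constants depend only on the constants in the hypotheses.*

*Proof.* The matrix $\mathcal A/(\zeta k)$ is $\sigma_3+O(1/\zeta)$, and its derivative is $O(\zeta^{-2})$. So for large $\zeta$ we have $\mathcal A=\mu Q\sigma_3Q^{-1}$, with $Q=I+O(1/\zeta)$, $Q'=O(\zeta^{-2})$ and $\mu=\zeta k+O(1)$. Since $\mu^2=-\det\mathcal A$, we get $\mu-\Phi'=O(\zeta^{-2})$.

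In the first case, $y=e^\Phi Qh$ is therefore a solution if
$$h(\zeta)=e_1-\int_\zeta^\infty\operatorname{diag}\bigl(1,e^{2\Phi(s)-2\Phi(\zeta)}\bigr)E(s)h(s)\,ds,\qquad E=(\mu-\Phi')\sigma_3-Q^{-1}Q'=O(s^{-2}).$$
For large $\zeta$, $\operatorname{Re}\Phi$ decreases along the ray, so this is a contraction and $h=e_1+O(1/\zeta)$. The second case is symmetric. ∎

## 4. The solution at $+\infty$

**Proposition 3.** *There is a unique solution satisfying (3). It is real, and $(\rho_+,\rho_-)=(\rho,\bar\rho)$.*

*Proof.* Write $\varepsilon=e^{-x^2+Cx}$, where $C$ may increase from line to line. If $q$ is a constant multiple of $p^2$, then (1) becomes
$$p''=\bigl(x^2-2\alpha+2xq+\tfrac34q^2\bigr)p. \tag{12}$$
The function $D=D_{\nu-1}(\sqrt2x)$ solves the linear part. Put $q=\kappa D^2g^2$. Since $D^{-2}$ is not integrable at $+\infty$, equation (12) together with $g\to1$ is equivalent to
$$g(x)=1+\int_x^\infty D(s)^{-2}\int_s^\infty D^2g\,\bigl(2rq+\tfrac34q^2\bigr)\,dr\,ds .$$
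For large $x$ this is a contraction. Its solution is real, and $g-1,\,g'=O(\varepsilon)$. This proves existence and uniqueness, and shows that $f_1\sim-2x$.

Let $j\in\{-1,-2\}$, and work on the sheet $-2\pi<\arg\lambda<0$. The coefficient in the first equation of (8) is $O(\varepsilon)$ for $|\lambda|\ge1$. Integrating to $x=+\infty$ gives
$$y_j(z,x)=(I+O(\varepsilon))\,y_j(z,\infty),\qquad\text{uniformly for }\operatorname{dist}(z,[x,\infty))\ge1 .$$
The limit solves (10) with $d_1=1$, $\beta=\nu$. Letting $z\to\infty$ and then $x\to\infty$ shows that it equals $w_j$.

Now transport solutions clockwise around $|\lambda|=1$, starting at $z=x-1$. Let $W$ be the fundamental matrix of this Weber system with $W(x-1)=I$. On $|\lambda|\le1$ we have $W^{\pm1}=O(e^{Cx})$. On the circle, $A$ differs from the Weber matrix by $O(\varepsilon)$, and the difference is $R/\lambda$ plus a constant. By variation of constants and the residue theorem, the transport matrix is
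$$I-2\pi i\,W(x)^{-1}RW(x)+O(\varepsilon^2).$$
Since $w_j=O(e^{x^2/2+Cx})$ on the disc,
$$\rho_+=1+\langle y_{-1},(T-1)y_{-2}\rangle=1-2\pi i\,\langle w_{-1}(x),Rw_{-2}(x)\rangle+O(\varepsilon).$$

Here $w_{-1}(x)=x^{-\nu}e^{x^2/2}(e_1+o(1))$ and $w_{-2}=w_0-s_{-1}^Ww_{-1}$. So the last bracket equals
$$-\tfrac12qf_1^2\,x^{-2\nu}e^{x^2}\bigl(s_{-1}^W+o(1)\bigr)\longrightarrow-2^\nu\kappa\,s^W_{-1}.$$
By (11), $\rho_+=1+2\pi i\,2^\nu\kappa\,s_{-1}^W=\rho$. ∎

## 5. A two-parameter family at $-\infty$

Let $\omega=e^{2\pi i/3}$, and put
$$\ell=-\frac x3,\qquad t=\frac{x^2}{\sqrt3}=3\sqrt3\,\ell^2,\qquad f_j=2\ell\,(1+\omega^{-j}X+\omega^jY).$$
Both $\ell$ and $t$ will be large, with argument close to $0$. With a dot for $d/dt$, (4) becomes
$$\dot X=i(X-Y^2)-\frac{X+c_1}{2t},\qquad \dot Y=-i(Y-X^2)-\frac{Y+c_2}{2t}, \tag{13}$$
where $\omega^{-j}c_1+\omega^jc_2=1+\frac32\alpha_j$. Without the $1/t$ terms, this system has the solution
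$$X_0(\xi)=\frac{3\xi}{1+\xi^3},\qquad Y_0(\xi)=\frac{3\xi^2}{1+\xi^3},\qquad\dot\xi=i\xi. \tag{14}$$

Given $a,b\in\mathbb C$, put
$$\beta=iab,\qquad \tau=t+i\beta\log6t,\qquad \xi=\frac{ae^{i\tau}}{\sqrt{6t}},\qquad\eta=\frac{be^{-i\tau}}{\sqrt{6t}},\qquad m=\frac{|e^{i\tau}|}{\sqrt{\operatorname{Re}\tau}} .$$
For small $m_0$ and large $\tau_0\ge m_0^{-2}$, we use $\tau$ as a coordinate on
$$\mathcal D=\{\operatorname{Re}\tau\ge\tau_0,\ \operatorname{Im}\tau\le0,\ m\le m_0\}.$$
There $|t|\sim\operatorname{Re}\tau$, $dt/d\tau\to1$ and $1/t=O(m^2)$.

**Proposition 4.** *For suitable $m_0,\tau_0$ there is a solution $q_{a,b}$ of (1) such that, uniformly on $\mathcal D$,*
$$X=X_0(\xi)+O(1/t),\qquad Y=Y_0(\xi)+3\eta+O(1/t). \tag{15}$$

Constructing such families by normal forms is classical; see [B] and its references. The idea of following an exponential term until it has size one is that of [CC].

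*Proof. Step 1: normal form.* Give $X,Y,u,v$ weight 1 and $1/t$ weight 2. Let $O_n$ denote a convergent power series whose terms have weight at least $n$. The variables
$$u=\frac X3-\frac{Y^2}9+\frac{ic_1}{6t},\qquad v=\frac Y3-\frac{X^2}9-\frac{ic_2}{6t}$$
satisfy
$$\dot u=\Bigl(i-\frac1{2t}-6iuv\Bigr)u+r_1,\qquad \dot v=\Bigl(-i-\frac1{2t}+6iuv\Bigr)v+r_2, \tag{16}$$
with $r_1=c_2v/(3t)+O_4$ and $r_2=c_1u/(3t)+O_4$.

Adding $Cu^jv^kt^{-l}$ to $u$ changes the coefficient of that monomial in $r_1$ by $iC(j-k-1)$. Otherwise it affects only terms of higher weight. The same holds for $v$ and $r_2$, with $j-k+1$. These factors are nonzero for the two displayed terms of $r_1,r_2$. They are also nonzero in weight 4, where $j-k$ is even. So finitely many such substitutions give (16) with $r_1,r_2=O_5$.

In these coordinates, at $1/t=0$, the orbit (14) has the form $u_0=\xi+O(\xi^2)$, $v_0=O(\xi^2)$. Inserting it in (16) gives first $v_0=O(\xi^5)$ and then $u_0=\xi+O(\xi^5)$. Hence substituting $(u_0(u),\,v+v_0(u))$ for $(u,v)$ preserves (16) with $r_1,r_2=O_5$.

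The orbit is now the axis $v=0$, and $\dot u=iu$ on it. So every monomial of $r_1,r_2$ contains $v$ or $1/t$. With $n=|u|+|v|+|t|^{-1/2}$, we obtain
$$r_1,r_2=O\bigl(|v|n^4+n^3/|t|\bigr),\qquad X-X_0(u),\ \ Y-Y_0(u)-3v=O\bigl(|v|n+1/|t|\bigr). \tag{17}$$

*Step 2: an a priori bound.* Write $u=\hat ae^{i\tau}/\sqrt{6t}$ and $v=\hat be^{-i\tau}/\sqrt{6t}$. Start with $(\hat a,\hat b)=(a,b)$ at a large real value $\tau=\tau_1$. Move left along the real $\tau$-axis, and then down, staying in $\mathcal D$.

As long as $|\hat a-a|+|\hat b-b|\le1$, we have $n=O(m)$ and $vm=O(1/t)$. Then $r_1,r_2=O(m^3/t)$, and (16) gives
$$\frac{d\hat a}{dt}=-\frac it(\hat a\hat b-ab)\,\hat a+O(m^2/t),\qquad \frac{d\hat b}{dt}=\frac it(\hat a\hat b-ab)\,\hat b+O(m^4).$$
In particular $d(\hat a\hat b)/dt=O(m^4)$.

On the horizontal part of the path $m^2=1/\tau$. On the vertical part $m$ grows exponentially. Therefore, with the right sides evaluated at the end point,
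$$\int m^4\,|dt|=O(m^2),\qquad\int m^2\,|dt/t|=O(1/t).$$
We get first $\hat a\hat b-ab=O(m^2)$, and then $\hat a-a=O(1/t)$ and $\hat b-b=O(m^2)$. For small $m_0$ these bounds improve the assumed one. So they hold along the whole path, uniformly in $\tau_1$.

Let $\tau_1\to\infty$ along a sequence for which the values at $\tau_0$ converge. The limiting solution obeys the same bounds on all of $\mathcal D$. Thus $u-\xi$ and $v-\eta$ are $O(1/t)$, and (17) gives (15). ∎

## 6. The conserved quantities of this family

**Proposition 5.** *Let $\gamma=\frac{2\pi\alpha}3+\frac{5\pi}4$. For all $a,b\in\mathbb C$, the solution $q_{a,b}$ has*
$$\rho_+=\frac{\sqrt{2\pi}\,e^{\pi i\beta/2-i\gamma}}{\Gamma(1-\beta)}\,b,\qquad \rho_-=\frac{\sqrt{2\pi}\,e^{\pi i\beta/2+i\gamma}}{\Gamma(1+\beta)}\,a. \tag{18}$$

*Proof.* Since $\rho_\pm$ are constant, we may compute them as $\tau\to\infty$ through positive multiples of $4\pi$. Then $\arg\ell\to0$. By (15),
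$$f_j=2\ell+2\delta_j,\qquad \delta_j=12^{-1/4}(\omega^{-j}a+\omega^jb)+O(1/\ell).$$
Put $\zeta=\lambda-\ell$ and $G=\begin{pmatrix}1&0\\f_1&-f_1\end{pmatrix}$. Then
$$G^{-1}AG=\begin{pmatrix}z+f_1&-f_1\bigl(1-\frac{f_0}{2\lambda}\bigr)\\2\lambda-f_2+\frac{2\nu}{f_1}&-z-f_1\end{pmatrix}=\zeta M+N,$$
where
$$M=\begin{pmatrix}1&-2\ell/\lambda\\2&-1\end{pmatrix},\qquad N=2\begin{pmatrix}\delta_1&\bigl(\delta_0(\ell+\delta_1)-\delta_1\zeta\bigr)/\lambda\\-\delta_2+\nu/f_1&-\delta_1\end{pmatrix}.$$
We have $M=kP\sigma_3P^{-1}$ and $\det P=1$, where, with principal branches,
$$k=\sqrt{1-4\ell/\lambda},\qquad P=k^{-1/2}\begin{pmatrix}(1+k)/2&(1-k)/2\\1&1\end{pmatrix}.$$

*Step 1: four rays.* Consider the rays $\arg\zeta=\vartheta\in\{\pm3\pi/8,\pm7\pi/8\}$. On them $|\lambda|\asymp|\lambda-4\ell|\asymp|\ell|+|\zeta|$. Hence $k^{\pm1}$, $P^{\pm1}$ and $N$ are bounded, their derivatives are $O(1/\zeta)$, and $k''=O(\zeta^{-2})$. Also $0<\pm\arg k<\pi/2$ for $\pm\operatorname{Im}\zeta>0$. So $\operatorname{Re}(e^{2i\vartheta}k)$ is at most $-|k|/\sqrt2$ for $\vartheta=\pm3\pi/8$, and at least $|k|/\sqrt2$ for $\vartheta=\pm7\pi/8$.

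Since $f_0f_1f_2=8\ell^3(1+X^3+Y^3-3XY)$, formula (5) gives
$$-\det A=\zeta^2k^2-\frac{2\nu\zeta}\lambda-\frac{2\sqrt3\,i\beta\ell}\lambda+O(1/\lambda).$$
With principal logarithms, define
$$\Phi=\frac{\lambda^2k^3}2-\nu\log\frac{1+k}{1-k}-\beta\log\frac{\sqrt3+ik}{\sqrt3-ik},\qquad\text{so that}\qquad\Phi'=\zeta k-\frac\nu{\lambda k}-\frac{\sqrt3\,i\beta\ell}{\lambda\zeta k}.$$
Thus $\Phi'^2=-\det A+O(1/\zeta)$.

In the frame $P$, the coefficient matrix is $\zeta k\sigma_3+P^{-1}NP-P^{-1}P'$. The matrix $P^{-1}P'$ is off-diagonal, with entries $-k'/(2k)$, so it changes the determinant by $O(1/\zeta)$. Lemma 2 therefore gives solutions of $\hat y'=G^{-1}AG\,\hat y$ with
$$\begin{aligned}\hat y_{\pm1}&=e^{\Phi}P\bigl(e_1+O(1/\zeta)\bigr)&&\text{on }\arg\zeta=\pm3\pi/8,\\ \hat y_{\pm2}&=e^{-\Phi}P\bigl(e_2+O(1/\zeta)\bigr)&&\text{on }\arg\zeta=\pm7\pi/8,\end{aligned} \tag{19}$$
uniformly in $\tau$ and in $|\zeta|\ge r_0$.

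Fix $\tau$ and let $\zeta\to\infty$. Then $GP\to\operatorname{diag}(1,\det G)$, and $\Phi-\theta$ tends to the same constant $C$ on all four rays. So $G\hat y_{\pm1}=e^Cy_{\pm1}$ and $G\hat y_{\pm2}=e^{-C}(\det G)\,y_{\pm2}$. Consequently
$$\rho_\pm=e^{\mp2\pi i\nu}\langle\hat y_{\mp1},\hat y_{\pm2}\rangle. \tag{20}$$

*Step 2: the limit.* Now fix $\zeta$ and let $\tau\to\infty$. For $\pm\operatorname{Im}\zeta>0$ we have $k\to\pm i\sqrt3$. On the upper rays,
$$P\to P_0=(i\sqrt3)^{-1/2}\begin{pmatrix}-\omega^2&-\omega\\1&1\end{pmatrix}.$$
On the lower rays, $P$ tends to $iP_0$ with its columns exchanged. Locally uniformly in $\zeta\in\mathbb C$,
$$P_0^{-1}(\zeta M+N)P_0\longrightarrow\begin{pmatrix}i\sqrt3\,\zeta&12^{1/4}e^{-\pi i/6}\,b\\12^{1/4}e^{\pi i/6}\,a&-i\sqrt3\,\zeta\end{pmatrix}.$$
In the variable $Z=3^{1/4}e^{\pi i/4}\zeta$, the limit is Weber's system (10) with
$$d_1=\sqrt2\,e^{-5\pi i/12}\,b,\qquad d_2=\sqrt2\,e^{-\pi i/12}\,a,\qquad d_1d_2=-2\beta .$$

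Using $(\lambda^2k^3/2)'=\zeta k$ and $3+k^2=4\zeta/\lambda$, we find for $\pm\operatorname{Im}\zeta>0$ that
$$\pm\Phi=-\frac{it}2+\frac{i\sqrt3}2\zeta^2-\frac{2\pi i\nu}3-\beta\log\frac\zeta{3\ell}+o(1)=\frac{Z^2}2-\beta\log Z-\chi-\frac{i\tau}2+o(1).$$
Here $\chi=\frac{2\pi i\nu}3+\frac\beta2\log2-\frac{\pi i\beta}4$, and $e^{i\tau/2}=1$.

By (19), each $\hat y_j$ stays bounded at the point $|\zeta|=r_0$ of its ray. So along a subsequence it converges locally uniformly to a solution of the limiting system. The uniform estimate (19) passes to the limit and identifies this solution. The rays of $\hat y_1,\hat y_2,\hat y_{-1},\hat y_{-2}$ have $\arg Z=\frac{5\pi}8,\frac{9\pi}8,-\frac\pi8,-\frac{5\pi}8$ respectively, so
$$\hat y_1\to e^{-\chi}P_0w_1,\qquad \hat y_2\to e^{\chi}P_0w_2,\qquad \hat y_{-1}\to ie^{\chi}P_0w_0,\qquad \hat y_{-2}\to ie^{-\chi}P_0w_{-1}.$$
Since $\langle w_0,w_2\rangle=-s_1^W$ and $\langle w_1,w_{-1}\rangle=-s_0^W$, (20) gives
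$$\rho_+=-ie^{2\chi-2\pi i\nu}s_1^W,\qquad \rho_-=-ie^{-2\chi+2\pi i\nu}s_0^W .$$
By (11), this is (18). ∎

## 7. Proof of (i) and (iii)

By (2), $|\rho|<1$ in case (i) and $|\rho|>1$ in case (iii). Put $\beta=ib_1^2/\sqrt3$ in case (i), and $\beta=-\frac12+ib_2/\sqrt3$ in case (iii). In both cases $e^{2\pi i\beta}=1-|\rho|^2$. Define
$$a=\frac{\bar\rho\,\Gamma(1+\beta)}{\sqrt{2\pi}}e^{-\pi i\beta/2-i\gamma},\qquad b=\frac{\rho\,\Gamma(1-\beta)}{\sqrt{2\pi}}e^{-\pi i\beta/2+i\gamma}.$$
The reflection formula gives $iab=\beta$. By Propositions 3 and 5, the solution (3) and $q_{a,b}$ both have $(\rho_+,\rho_-)=(\rho,\bar\rho)$. By Lemma 1(a) they coincide. It remains to read off the asymptotics from (15).

**Case (i).** Here $b=\bar a$ and $a=-i\,3^{-1/4}b_1e^{i\psi_1}$. For real $x$,
$$\tau=\frac{x^2}{\sqrt3}-\frac{b_1^2}{\sqrt3}\log(2\sqrt3x^2)$$
is real, so (15) applies. It gives
$$q=2\ell\bigl(1+3\xi+3\eta+O(1/t)\bigr)=-\frac{2x}3+\frac{2\sqrt6\,b_1}3\sin(\tau+\psi_1)+O(1/x).$$

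**Case (iii).** Since $|\Gamma(\frac12+iy)|^2=\pi/\cosh\pi y$, we have $a=-e^{i\psi_2}$. So $\xi=-e^{i\phi}$ at a real point $t_0$. Fix a large $s$. Then $t_0+is$ lies in $\mathcal D$ for all large $t_0$, and there
$$\eta=O(1/t),\qquad\xi=\xi_*+O(1/t),\qquad\text{where }\ \xi_*(t)=-e^{i\phi(t_0)}e^{i(t-t_0)}.$$

To descend from $t_0+is$ to $t_0$, write $q=2\ell h^2$. Then (12) becomes
$$\ddot h=\frac14h(h^2-1)(h^2-3)-\frac{\dot h}t-\frac{\sqrt3\,\alpha h}{2t}+\frac h{16t^2}. \tag{21}$$
Let $h_*=(1+\xi_*)/\sqrt{1-\xi_*+\xi_*^2}$, so that $h_*^2=1+X_0(\xi_*)+Y_0(\xi_*)$. This function satisfies $12\dot h_*^2=(h_*^2-1)^2(h_*^2-4)$. Hence it solves (21) without the last three terms.

Since $h^2=1+X+Y$, equations (15) and (13) show that $(h,\dot h)=(h_*,\dot h_*)+O(1/t)$ at $t_0+is$, for the appropriate sign of $h$. On the segment from $t_0+is$ to $t_0$, the point $\xi_*$ moves along a radius of the unit disc. If $2\cos\phi+1$ is bounded away from zero, this radius stays away from $e^{\pm\pi i/3}$, so $h_*$ and $\dot h_*$ are uniformly bounded.

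The segment has fixed length, so Gronwall's inequality gives $h=h_*+O(1/t)$ at $t_0$. Therefore
$$q=2\ell h_*^2+O(1/x)=-\frac{2x}3\Bigl(1-\frac3{2\cos\phi+1}\Bigr)+O(1/x).\qquad∎$$

## 8. Proof of (ii)

Let $q^*$ be the solution (3) with $\kappa=\kappa^*\neq0$. Then $\nu\notin\mathbb Z$. By (2) and Proposition 3, $\rho_\pm=e^{\mp2\pi i\nu}$. In (9), the first identity gives $\Delta\ne0$, and the second then gives $s_0=0$.

We construct solutions asymptotic to $-2x$, and show that they include every solution with $s_0=0$.

*Step 1: a family.* Write (4) as $f_1'=2xf_1+F_1$ and $f_2'=-2xf_2+F_2$, where
$$F_1=f_1(f_1+2f_2)+\alpha_1,\qquad F_2=-f_2(2f_1+f_2)+\alpha_2 .$$
For $c\in\mathbb C$ with $|c|<1$, consider on $x\le-r$ the equations
$$f_1=\int_{-\infty}^xe^{x^2-s^2}F_1\,ds,\qquad f_2=c\,e^{r^2-x^2}-\int_x^{-r}e^{s^2-x^2}F_2\,ds .$$
Each kernel has integral at most $1/|x|$. So for large $r$ this is a contraction on $\{|f_1|,|f_2|\le2\}$. Its fixed point is holomorphic in $c$. It is the only solution of (4) with these bounds and with $f_2(-r)=c$.

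The integral equations give $f_1,f_2=O(1/x)$. So the corresponding solution $q^{r,c}$ of (1) is $-2x+O(1/x)$.

*Step 2: each $q^{r,c}$ has $s_0=0$.* Let $x\to-\infty$. For $z\in i\mathbb R$ we have $|\lambda|\ge\max(|x|,|z|)$. Hence $A-z\sigma_3$ is bounded, and its derivative is $O(1/\lambda)$. By (5), $-\det A=\theta_z^2+O(1/\lambda)$.

Apply Lemma 2 with $\zeta=z$, $k=1$, $\Phi=\theta$ and $\vartheta=\pm\pi/2$. It gives $y_{\pm1}=O(|x|^{-\nu})$ at $z=\pm ir_0$, and hence at $z=0$. So $s_0=\langle y_{-1},y_1\rangle=O(|x|^{-2\nu})$. But by (8), $s_0$ is a constant multiple of $e^{-\int q}=e^{x^2+O(\log|x|)}$. Therefore $s_0=0$.

*Step 3: the family contains $q^*$.* Let $S_r(c)$ and $S^*$ be the values of $s_1s_2$ for $q^{r,c}$ and $q^*$. The function $S_r$ is holomorphic in the unit disc, and it is injective by Lemma 1(b).

Suppose that no $S_r$ takes the value $S^*$. Koebe's one-quarter and growth theorems give
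$$|S_r'(0)|\le4\,|S_r(0)-S^*|,\qquad |S_r(c)-S_r(0)|\le\frac{|c|\,|S_r'(0)|}{(1-|c|)^2}.$$
Hence, uniformly in $r$,
$$\frac{S_r(c)-S^*}{S_r(0)-S^*}=1+O(c),\qquad|c|\le\tfrac12 .$$

Fix two distinct members of the family, with values $S\ne\tilde S$ of $s_1s_2$. By the uniqueness in Step 1, for every large $r$ each of them has the form $q^{r,c}$, with $c=f_2(-r)=O(1/r)$. So $(S-S^*)/(\tilde S-S^*)=1+O(1/r)$. Letting $r\to\infty$ gives $S=\tilde S$, a contradiction.

Thus $S^*=S_r(c)$ for some $r$ and $c$. By Lemma 1(b), $q^*=q^{r,c}=-2x+O(1/x)$. This completes the proof of the theorem. ∎
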